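\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Short proofs of two comparison theorems]{Short proofs of two comparison theorems for three-manifolds with scalar curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two sharp comparison theorems of Munteanu and Wang for complete three-manifolds are deduced from a single integral identity. Their monotonicity formula for the Green's function, with its equality case, follows by applying the identity to the reciprocal of the Green's function and completing one square. Their bound for the bottom spectrum follows by applying it to an almost harmonic function on a compact domain. The latter argument needs no assumption on Ricci curvature or volume, and uses neither Green's functions nor $\mu$-bubbles.
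\end{abstract}

\maketitle

\section{Introduction}

Comparison theorems for the Laplacian traditionally require a lower bound on the Ricci curvature. In dimension three, Munteanu and Wang \cite{MW1} found two sharp results that are governed instead by the scalar curvature $S$. This note gives short proofs of both. Manifolds are connected, but need not be orientable.

The first result is about a nonparabolic manifold $M$. Let $G$ be its minimal positive Green's function with pole $p$, so that $\Delta G=-\delta_p$, and put
\[
l(t)=\{G=t\},\qquad w(t)=\int_{l(t)}|\nabla G|^2 .
\]
On $\mathbb{R}^3$ one has $w(t)=4\pi t^2$.

\begin{theorem}\label{A}
Let $(M^3,g)$ be complete, noncompact and nonparabolic, with $S\geq0$, one end and $b_1(M)=0$. Suppose that $G\to0$ at infinity. Then $w$ is continuously differentiable and
\[
\frac{d}{dt}\left(\frac{w(t)}{t}-4\pi t\right)\leq0\qquad\text{for all }t>0 .
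\]
Equality holds at $t=T$ if and only if $\{G>T\}$ is isometric to the Euclidean ball of radius $\frac1{4\pi T}$, with $p$ as its center.
\end{theorem}

The May 2021 version of \cite{MW1} words the equality case without specifying the ball. The ``if'' part is false with that wording, as an example at the end of Section \ref{sect3} shows.

The original proof combines the Bochner formula with the Kato inequality, the Cauchy--Schwarz inequality on level sets, and a differential inequality for $w$. The closest later proofs are those of Agostiniani, Mazzieri and Oronzio \cite{AMO}, who compute the divergence of a weighted vector field, and of Colding and Minicozzi \cite{CM}, who study three auxiliary level set integrals attached to $G^{-2}$. Both invoke measure estimates for the level sets of harmonic functions to deal with critical values.

Our proof stays within the level set method, and the formula it reaches, (\ref{exact}) below, is equivalent to one in \cite{AMO}; compare also \cite{CM}. The gain lies in the route. We work with $1/G$ in place of $G$, so that no weight is needed and the computation reduces to the single identity (\ref{square}). None of the auxiliary inequalities or measure estimates just mentioned is used, and rigidity is read off from the same identity.

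The second result is about the bottom spectrum $\lambda_1(M)$, the best constant in the inequality $\lambda_1(M)\int\psi^2\leq\int|\nabla\psi|^2$ for compactly supported $\psi$. It is the scalar curvature counterpart of Cheng's estimate \cite{C}.

\begin{theorem}\label{B}
Let $(M^3,g)$ be complete and noncompact, with finitely many ends and $b_1(M)<\infty$. If $S\geq-6K$ for a constant $K\geq0$, then $\lambda_1(M)\leq K$.
\end{theorem}

In \cite{MW1} this is proved under additional lower bounds on the Ricci curvature and on the volume of unit balls. Munteanu and Wang removed the volume assumption in \cite{MW2}. They removed the Ricci assumption in \cite{MW3}, by means of the existence, regularity and second variation of warped $\mu$-bubbles.

Here we only solve a Dirichlet problem for a smoothed form of the equation $\Delta u=-h|\nabla u|$. This equation is due to Hirsch, Kazaras and Khuri \cite{HKK}. Together with Zhang \cite{HKKZ}, they used it, with $h$ a tangent function, to bound the width of bands under a spectral condition. Our observation is that one integration by parts, involving no curvature, makes both the failure of harmonicity and the outer boundary terms negligible. The constants attached to $h$ therefore never have to be tracked.

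Section \ref{sect2} contains the integral identity and a topological lemma. Theorem \ref{A} is proved in Section \ref{sect3} and Theorem \ref{B} in Section \ref{sect4}. These two sections are independent of each other.

\section{Preliminaries}\label{sect2}

For a smooth function $u$ we write $f=|\nabla u|$. Integrals with $f$ in a denominator are taken over $\{f>0\}$. For a regular value $t$, let $\chi(t)$ be the Euler characteristic of $\{u=t\}$. On the boundary of a domain, $H$ is the mean curvature for the outward normal, positive on Euclidean balls.

The following is a version of Stern's formula \cite{S}, which rests on the Schoen--Yau rearrangement of the Gauss equation \cite{SY}. Forms of it for nonharmonic functions appear in \cite{HKK,CM}. The cut-off near critical points is adapted from \cite{AMO}.

\begin{lemma}\label{identity}
Let $W$ be a compact three-manifold with boundary and $u:W\to[\alpha,\beta]$ a smooth function with $\partial W=u^{-1}\{\alpha,\beta\}$ and $f>0$ on $\partial W$. Suppose that $|\Delta u|\leq Cf$ and that $\chi$ is bounded above. Then
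\begin{equation}\label{stern}
\int_W\left(\frac{|\nabla^2u|^2-(\Delta u)^2}{f}+Sf\right)+2\int_{\partial W}Hf=4\pi\int_\alpha^\beta\chi(t)\,dt,
\end{equation}
and all the integrals converge absolutely.
\end{lemma}

\begin{proof}
On $\{f>0\}$ put $\nu=\nabla u/f$ and $V=\nabla f-(\Delta u)\nu$. Let $A$, $H=\dv\nu$ and $S_l$ be the second fundamental form, mean curvature and scalar curvature of the level sets. Then
\[
fH=\Delta u-f_\nu=-\langle V,\nu\rangle,\qquad f^2|A|^2=|\nabla^2u|^2-2|\nabla f|^2+f_\nu^2 .
\]
The Bochner formula gives
\[
\dv V=\frac{|\nabla^2u|^2-|\nabla f|^2}{f}+f\Ric(\nu,\nu)-H\Delta u .
\]
This is bounded below, since $|\nabla f|\leq|\nabla^2u|$ and $|H\Delta u|\leq C|\Delta u-f_\nu|$. Substituting the Gauss equation $2\Ric(\nu,\nu)=S-S_l+H^2-|A|^2$ turns it into
\begin{equation}\label{div}
2\dv V=\frac{|\nabla^2u|^2-(\Delta u)^2}{f}+(S-S_l)f .
\end{equation}

Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For small $\varepsilon>0$, the divergence theorem for the smooth field $\zeta(f/\varepsilon)V$ reads
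\begin{equation}\label{cut}
-\int_{\partial W}Hf=\int_W\zeta(f/\varepsilon)\dv V+J_\varepsilon,\quad
J_\varepsilon=\frac1\varepsilon\int_W\zeta'(f/\varepsilon)\left(|\nabla f|^2-f_\nu\Delta u\right).
\end{equation}
Where $f\leq2\varepsilon$ we have $|\nabla f|^2-f_\nu\Delta u\geq-\frac14(\Delta u)^2\geq-C^2\varepsilon^2$. Hence $\liminf_{\varepsilon\to0} J_\varepsilon\geq0$, and Fatou's lemma shows that $\dv V$ is integrable on $\{f>0\}$.

By Sard's theorem almost every level set is regular, and there $\int S_l=4\pi\chi(t)$ by Gauss--Bonnet. Divide (\ref{div}) by $f$, integrate over these level sets, and then integrate in $t$. As $\chi$ is bounded above and $(\Delta u)^2/f$ is bounded, the co-area formula shows that $|\nabla^2u|^2/f$ and $\chi$ are integrable, and that
\[
2\int_{\{f>0\}}\dv V=\int_W\left(\frac{|\nabla^2u|^2-(\Delta u)^2}{f}+Sf\right)-4\pi\int_\alpha^\beta\chi(t)\,dt .
\]
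Finally, $|J_\varepsilon|\leq C'\int_{\{0<f\leq2\varepsilon\}}|\nabla^2u|^2/f\to0$. Letting $\varepsilon\to0$ in (\ref{cut}) proves (\ref{stern}).
\end{proof}

The bound on $\chi$ comes from the Mayer--Vietoris sequence, as in \cite{LT,MW1}.

\begin{lemma}\label{top}
Let $M^3$ have $k$ ends. Let $\Sigma$ bound a compact connected smooth domain $U$ whose complement has no bounded component. Then $\chi(\Sigma)\leq2(k+b_1(M))$.
\end{lemma}

\begin{proof}
The closure $U'$ of $M\setminus U$ has at most $k$ components. By exactness of
\[
H_1(M;\mathbb{R})\to\widetilde H_0(\Sigma;\mathbb{R})\to\widetilde H_0(U;\mathbb{R})\oplus\widetilde H_0(U';\mathbb{R}),
\]
$\Sigma$ has at most $k+b_1(M)$ components. Each has Euler characteristic at most $2$.
\end{proof}

\section{The Green's function under nonnegative scalar curvature}\label{sect3}

Assume the hypotheses of Theorem \ref{A}. Set $b=\frac1{4\pi G}$ and $b(p)=0$, and let $f$ and $\chi$ refer to $u=b$. The function $b$ is proper, and $\Delta b=2f^2/b$ away from $p$. Consider
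\[
B=\nabla^2b-\frac{f^2g-db\otimes db}{b},
\]
which up to the factor $2b$ is the trace-free Hessian of $b^2$ used by Colding \cite{Co}, and define
\[
P(r)=\int_{\{0<b<r\}}\left(\frac{|B|^2}{f}+Sf\right)+4\pi\int_0^r\bigl(2-\chi(s)\bigr)\,ds .
\]
We prove Theorem \ref{A} in the following more precise form.

\begin{theorem}\label{A'}
The function $P$ is finite, continuous and nonnegative, and
\begin{equation}\label{exact}
\frac{d}{dt}\left(\frac{w(t)}{t}-4\pi t\right)=-\frac{P(r)}{2r},\qquad r=\frac1{4\pi t},
\end{equation}
for all $t>0$. Moreover, $P(r)=0$ if and only if $\{b<r\}$ is isometric to the Euclidean ball of radius $r$, with $p$ as its center.
\end{theorem}

\begin{proof}
Let $r$ be a regular value of $b$. On a compact component of $\{b\leq r\}$ or $\{b\geq r\}$ not containing $p$, the maximum principle would force $G$ to be constant, which is impossible. So Lemma \ref{top} applies to $\{b\leq r\}$ and gives $\chi(r)\leq2$. Thus the integrands in $P$ are nonnegative.

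Using $\Delta b=2f^2/b$ and $\nabla^2b(\nabla b,\nabla b)=f^2f_\nu$, we compute
\[
|B|^2=|\nabla^2b|^2-\frac{2f^4}{b^2}+\frac{2f^2f_\nu}{b},\qquad
\dv\frac{f\nabla b}{b}=\frac{f^3}{b^2}+\frac{ff_\nu}{b}.
\]
Therefore
\begin{equation}\label{square}
\frac{|\nabla^2b|^2-(\Delta b)^2}{f}=\frac{|B|^2}{f}-2\dv\frac{f\nabla b}{b}.
\end{equation}
The field $f\nabla b/b$ is $C^1$, and its divergence vanishes at critical points. Put
\[
\Phi(s)=\int_{\{b=s\}}\left(Hf-\frac{f^2}{s}\right),\qquad H=\dv\frac{\nabla b}{f}.
\]
For regular values $\rho<r$, Lemma \ref{identity} and (\ref{square}) give
\[
\int_{\{\rho<b<r\}}\left(\frac{|B|^2}{f}+Sf\right)+2\Phi(r)-2\Phi(\rho)=4\pi\int_\rho^r\chi(s)\,ds .
\]
Near the pole $G\sim\frac1{4\pi d(p,\cdot)}$, so by interior elliptic estimates $\rho^{-1}b(\exp_p\rho x)\to|x|$ smoothly on compact subsets of $\mathbb{R}^3\setminus\{0\}$ as $\rho\to0$. Hence $f\to1$ at $p$ and $\Phi(\rho)=O(\rho)$. We conclude that
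\begin{equation}\label{P}
P(r)=8\pi r-2\Phi(r)
\end{equation}
for regular $r$. In particular $P$ is finite. It is continuous because each set $\{b=r,\ f>0\}$ has zero volume.

Next, $\dv(|\nabla G|\nabla G)=H|\nabla G|^2$, so the divergence theorem and the co-area formula give
\[
w(t_2)-w(t_1)=\int_{t_1}^{t_2}\Bigl(\int_{l(t)}H|\nabla G|\Bigr)dt .
\]
This holds also when an endpoint is a critical value: multiply the field by $\zeta(|\nabla G|/\varepsilon)$, which produces an error $O(\varepsilon)$, and let $\varepsilon\to0$. So $w$ is locally absolutely continuous. On $l(t)=\{b=r\}$ we have $|\nabla G|=f/(4\pi r^2)$, whence
\[
\frac{d}{dt}\frac{w(t)}{t}=\frac{\Phi(r)}{r}
\]
almost everywhere. By (\ref{P}), formula (\ref{exact}) holds almost everywhere. Its right side is continuous, so $w$ is $C^1$ and (\ref{exact}) holds everywhere.

Suppose now that $P(r)=0$. Then $B=0$ at the noncritical points of $\{0<b<r\}$. Since $d(f^2)=2B(\nabla b,\cdot)$, the function $f$ is constant on this connected set, and its limit at $p$ gives $f\equiv1$. The integral curves of $\nabla b$ are then unit speed geodesics issuing from $p$. So $b=d(p,\cdot)$, and in geodesic polar coordinates $g=db^2+g_b$ on $\{0<b<r\}$. The equation $B=0$ says that $\partial_bg_b=2g_b/b$. Thus $b^{-2}g_b$ equals its limit as $b\to0$, the unit round metric, and $\{b<r\}$ is the Euclidean ball of radius $r$ centered at $p$.

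Conversely, on such a ball $G-\frac1{4\pi|x|}$ is harmonic with zero boundary values. Hence $b=|x|$ and $P(r)=0$.
\end{proof}

To see that the ball has to be specified, take $g=ds^2+\psi(s)^2g_{\mathbb{S}^2}$ on $\mathbb{R}^3$, where $\psi$ is smooth and concave, $\psi=s$ for $s\leq1$, and $\psi'=\frac12$ for large $s$. With $p$ the origin, $G=\frac1{4\pi}\int_s^\infty\psi^{-2}$ and all the hypotheses hold. For $s\leq1$ we have $G=\frac1{4\pi s}+c$ with $c>0$. For large $t$, therefore, $\{G>t\}$ is a Euclidean ball. Yet $w(t)=4\pi(t-c)^2$, and the derivative in Theorem \ref{A} is $-4\pi c^2/t^2<0$.

\section{The bottom spectrum under a negative lower bound}\label{sect4}

Let $M^3$ be complete and noncompact. Fix a small closed geodesic ball $D$ and a smooth vector field $Z$ on $M$. We first construct the almost harmonic functions. No curvature assumption is involved.

\begin{lemma}\label{almost}
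For each $0<\eta\leq\frac12$ there are a bounded connected smooth domain $\Omega\supset D$, whose complement has no bounded component, and a smooth function $u$ on $W=\overline\Omega\setminus\operatorname{int}D$ with the following properties.
\begin{enumerate}
\item $u=0$ on $\partial D$ and $u=1$ on $\partial\Omega$.
\item $\Delta u=-\langle X,\nabla u\rangle\leq0$ for some smooth vector field $X$.
\item With $I=\int_Wf$,
\[
E:=\int_W\frac{(\Delta u)^2}{f}+\int_{\partial\Omega}(1+|H|+|Z|)f\leq2\eta(1+I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By completeness there is a smooth $\rho:M\to[0,1]$ with $|\nabla\rho|\leq\eta/2$, equal to $0$ on $D$ and to $1$ outside a compact set. Take a bounded connected smooth domain containing this set, and fill in the bounded components of its complement to obtain $\Omega$. Let $h=\tan(\theta\rho)$, with $\theta<\pi/2$ so close to $\pi/2$ that $h\geq1+|H|+|Z|$ on $\partial\Omega$. Then $h=0$ on $D$ and
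\[
|\nabla h|\leq\eta(1+h^2).
\]
Choose $\varepsilon>0$ with $\varepsilon\int_Wh^2\leq\eta$. We solve
\begin{equation}\label{pde}
\Delta u+\langle X_u,\nabla u\rangle=0,\qquad X_u=\frac{h\nabla u}{\sqrt{|\nabla u|^2+\varepsilon^2}},
\end{equation}
with the boundary values (1).

For $v\in C^1(W)$, let $\mathcal{T}v\in W^{2,4}$ be the unique solution of the linear equation $\Delta u+\langle X_v,\nabla u\rangle=0$ with these boundary values. Since $|X_v|\leq h$, the maximum principle and the $W^{2,4}$ estimate \cite[Chapter 9]{GT} bound $\mathcal{T}v$ in $W^{2,4}$ independently of $v$. So $\mathcal{T}$ has relatively compact image in $C^1(W)$, and it is continuous by uniqueness. Schauder's theorem \cite[Corollary 11.2]{GT} provides a fixed point. It solves (\ref{pde}) and is smooth by elliptic regularity.

Equation (\ref{pde}) gives (2), as well as $h(f-\varepsilon)\leq-\Delta u\leq hf$. By the maximum principle $0\leq u\leq1$, so $\nabla u$ points outward on $\partial\Omega$. Hence
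\[
\int_{\partial\Omega}hf=\int_W\bigl(h\Delta u+\langle\nabla h,\nabla u\rangle\bigr)
\leq-\int_Wh^2f+\eta+\eta\int_W(1+h^2)f .
\]
As $\eta\leq\frac12$, it follows that $E\leq\int_Wh^2f+\int_{\partial\Omega}hf\leq2\eta(1+I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\lambda=\lambda_1(M)>K$, and fix $0<\gamma<\frac32$ with $4\gamma\lambda>6K$. On any complete noncompact manifold there is a positive function $\varphi$ with $\Delta\varphi=-\lambda_1(M)\varphi$ \cite[Theorem 1]{FS}; it is the starting point of \cite{MW3} as well. Put $Z=-\nabla\ln\varphi$, so that $\dv Z=\lambda+|Z|^2$.

Let $u$ be given by Lemma \ref{almost}, and let $m=\int_{\partial D}f$. From here on, $C$ denotes constants independent of $\eta$. Since
\[
m=\int_{\partial\Omega}f-\int_W\Delta u\leq E+\sqrt{EI},
\]
property (3) gives
\begin{equation}\label{small}
E+m\leq5\sqrt\eta\,(1+I).
\end{equation}

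By (2), the strong maximum principle and Hopf's lemma, $0<u<1$ inside $W$ and $f>0$ on $\partial W$. For a regular value $0<t<1$, the maximum principle also shows that every component of $\{u\leq t\}$ meets $\partial D$ and every component of $\{u\geq t\}$ meets $\partial\Omega$. So Lemma \ref{top} applies to $D\cup\{u\leq t\}$ and gives $\chi(t)\leq C$. Lemma \ref{identity} now yields
\begin{equation}\label{upper}
\int_W\frac{|\nabla^2u|^2-(\Delta u)^2}{f}\leq6KI+C(1+E+m).
\end{equation}

We estimate the left side from below. In an orthonormal frame with $e_1=\nabla u/f$,
\[
|\nabla^2u|^2\geq u_{11}^2+2u_{12}^2+2u_{13}^2+\tfrac12(\Delta u-u_{11})^2\geq\tfrac32|\nabla f|^2-|\nabla f||\Delta u| .
\]
Because $\gamma<\frac32$, this implies
\begin{equation}\label{kato}
|\nabla^2u|^2-(\Delta u)^2\geq\gamma|\nabla f|^2-C(\Delta u)^2 .
\end{equation}
The field $fZ$ is Lipschitz, and its divergence vanishes almost everywhere on $\{f=0\}$. Elsewhere,
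\[
\dv(fZ)=\lambda f+f|Z|^2+\langle\nabla f,Z\rangle\geq\lambda f-\frac{|\nabla f|^2}{4f}.
\]
Integrating over $W$, we obtain
\begin{equation}\label{lower}
\int_W\frac{|\nabla f|^2}{f}\geq4\lambda I-C(E+m).
\end{equation}
Together, (\ref{small})--(\ref{lower}) give
\[
(4\gamma\lambda-6K)\,I\leq C+C\sqrt\eta\,(1+I).
\]
Hence $I$ stays bounded as $\eta\to0$, and then $m\to0$ by (\ref{small}).

On the other hand, extend $1-u$ by $1$ on $D$ and by $0$ outside $\Omega$, and use it as a test function for $\lambda$. Since $\Delta u\leq0$,
\[
0<\lambda\operatorname{Vol}(D)\leq\int_W|\nabla u|^2=m+\int_W(1-u)\Delta u\leq m .
\]
This contradiction proves the theorem.
\end{proof}

The same argument recovers the other main result of \cite{MW3}: under the same topological hypotheses, $S\geq1$ forces $M$ to be parabolic. Indeed, with $Z=0$, Lemma \ref{identity} gives $I\leq C(1+E+m)$ directly. So $\int_W|\nabla u|^2\leq m\to0$, and $D$ has zero capacity.

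\begin{thebibliography}{99}

\bibitem{AMO} V. Agostiniani, L. Mazzieri and F. Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. 405 (2024), Paper No. 54.

\bibitem{C} S. Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem{Co} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), 229--263.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Gradient estimates for scalar curvature}, arXiv:2501.17947.

\bibitem{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

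\bibitem{HKK} S. Hirsch, D. Kazaras and M. Khuri, \emph{Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations}, J. Differential Geom. 122 (2022), 223--258.

\bibitem{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, \emph{Spectral torical band inequalities and generalizations of the Schoen--Yau black hole existence theorem}, arXiv:2301.08270.

\bibitem{LT} P. Li and L.-F. Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. 35 (1992), 359--383.

\bibitem{MW1} O. Munteanu and J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. IMRN (2023), no. 3, 2215--2242; arXiv:2105.12103.

\bibitem{MW2} O. Munteanu and J. Wang, \emph{Bottom spectrum of three-dimensional manifolds with scalar curvature lower bound}, J. Funct. Anal. 287 (2024), Paper No. 110457.

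\bibitem{MW3} O. Munteanu and J. Wang, \emph{Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound}, arXiv:2607.06508.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{S} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

\end{thebibliography}

\end{document}
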